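\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Curves over supersimple fields of positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\maketitle
\begin{abstract}
Over a supersimple field of positive characteristic, the values of a rational
function are confined to one power residue class, or to one Artin--Schreier
class, only for formal reasons. Hence, if the field has at most one quadratic
extension, every hyperelliptic curve has infinitely many rational points. If the
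field is quasi-finite, so has every geometrically non-Galois triple cover of the
line. Nothing is assumed about moduli or branch points.
\end{abstract}

\section{Introduction}
The Independence Theorem of Kim and Pillay \cite{Kim-Pillay} led to a theory of
generic types and stabilizers for groups in simple theories (\cite{Pillay},
\cite{Wagner}). The main problem about fields in this setting is to classify the
supersimple ones. Hrushovski \cite{Hrushovski} showed that perfect
pseudo-algebraically closed ($PAC$) fields with small absolute Galois group are
supersimple, and it is conjectured that there are no other infinite examples.

The Galois-theoretic part of the conjecture is known. An infinite supersimple
field is perfect with small Galois group by \cite{Pillay-Poizat}, and Pillay,
Scanlon and Wagner \cite{PSW} proved that its Brauer group vanishes. In
particular its conics have points. Much less is known in positive genus.
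Martin-Pizarro and Pillay \cite{MPP} found points on elliptic and hyperelliptic
curves of {\em generic moduli}, and \cite{MP} deals with characteristic $2$.
Martin-Pizarro and Wagner \cite{MPW} removed the genericity assumption for
elliptic curves, over fields with exactly one quadratic extension. Results of
\cite{PSW} were extended to large simple fields in \cite{PW}.

Recent work on stable fields suggests that the characteristic matters. Infinite
stable fields of positive characteristic are separably closed \cite{CFTY}. In
characteristic $0$, a stable field which is not algebraically closed is
constructed in \cite{CFTTWY}, conditionally on an announced proof of the
geometric Lang conjecture. That field has infinitely many quadratic extensions,
so it is not supersimple.

Here we treat curves of arbitrary moduli over an infinite supersimple field $K$
of characteristic $p>0$. The main result (Theorems 4.1 and 4.3) is a qualitative
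form of Weil's estimate for character sums: a multiplicative or Artin--Schreier
character of $K$, composed with a rational function, is constant only when it is
formally so. The zeros and poles of the function may lie in any finite extension
of $K$. We deduce that if $K$ has at most one quadratic extension, then
{\em every} hyperelliptic curve over $K$, of any genus, has infinitely many
points. Suppose further that $K$ is quasi-finite, that is, has Galois group
$\widehat{\mathbb Z}$, in which case the conjecture predicts that $K$ is
pseudofinite. We then also obtain points on geometrically non-Galois triple
covers of the line, on genus one curves of period $2^a3^b$, and on all smooth
projective geometrically rational surfaces. The last statement is not a formal
consequence of the vanishing of Brauer groups \cite{CTM}.

This falls short of the conjecture, which remains open in every characteristic.
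Our method needs $p>0$. It also shows only that a character takes at least two
values, and this is why hypotheses on the Galois group appear in the
applications.

The idea is to move a special curve to a generic one. Suppose that a character
is constant on the values of $f$. Multiply the translates of $f$ by the elements
of a generic finite additive subgroup $V$ of $K$. The product is a function of
the additive polynomial $L_V(x)=\prod_{u\in V}(x+u)$, and as such it has the same
degree as $f$ but generic zeros. The character is constant on this new function
along the subgroup $L_V(K)$. The main step is to pass from that subgroup to all
generic elements of $K$, by varying $V$ while keeping the new function fixed.
After that one can vary the constant term, as was done in \cite{MPP}.

Amplifying a character sum by taking products of translates is a classical
device, going back to Davenport. Additive polynomials were used to study simple
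fields in \cite{KSW}, and the facts about them that we need can be found in
chapter 1 of \cite{Goss}.

Section 2 contains two lemmas on generic types. The transfer along additive
polynomials is proved in section 3, the results on characters in section 4, and
the consequences for rational points in section 5.

\section{Generic types and subgroups of finite index}
We work in a big model $\bar M=\bar M^{eq}$ of a supersimple theory. The letters
$M,N$ stand for small elementary substructures and $B$ for a small set. Let $G$
be an abelian group definable over $M$, written additively. As in \cite{PSW},
$G^0_M$ is the smallest subgroup of bounded index which is type-definable over
$M$. We use the following from \cite{Pillay}, \cite{Wagner} and section 2 of
\cite{PSW}.

\begin{Fact} Let $M\subseteq B$.

\noindent
(i) The generic types of $G$ are its types of maximal $SU$-rank. An element is
generic over $B$ if and only if it is generic over $M$ and independent from $B$
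over $M$. Translation by an element of $\dcl(B)$ preserves genericity over $B$.
A pair $(a,b)$ is generic over $B$ in a product of two groups if and only if $a$
is generic over $B$ and $b$ is generic over $Ba$.

\noindent
(ii) A subgroup type-definable over $B$ has bounded index if and only if it
contains an element generic in $G$ over $B$.

\noindent
(iii) If $q\in S(M)$ is generic and $h\in G^0_M$ is generic over $M$, then some
realization $a$ of $q$ is independent from $h$ over $M$ and has $a+h\models q$.

\noindent
(iv) Automorphisms fixing $M$ pointwise fix each coset of $G^0_M$.
\end{Fact}

The next lemma says that a generic type is equidistributed modulo any subgroup
of finite index which is unrelated to its parameters.

\begin{Lemma} Let $q\in S(M)$ be a generic type of $G$. Let $H$ be a subgroup of
finite index, definable over $B\supseteq M$, with $H+G^0_M=G$. Then every coset
of $H$ contains a realization of $q$ which is generic over $B$.
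\end{Lemma}
{\em Proof.} Enlarging $B$, we may assume that it is a model, so that all cosets
of $H$ are $B$-definable. Fix a coset $C$ and a realization $t_0$ of $q$ generic
over $B$. By hypothesis $(C-t_0)\cap G^0_M$ is nonempty. It is a coset of the
subgroup $H\cap G^0_M$, which has bounded index, so it contains some $h$ generic
over $B$. By Fact 2.1(iii) there is $t_1\models q$, independent from $h$ over
$M$, with $t_1+h\models q$.

Since $h$ is independent from $B$ over $M$, the Independence Theorem gives a
realization $t_2$ of $\tp(t_0/B)\cup\tp(t_1/Mh)$ which is independent from $Bh$
over $M$. Then $t_2+h$ realizes $q$ and is generic over $B$. It lies in $C$,
because $t_2\in t_0+H$. \hfill$\Box$

\vspace{3mm}
\noindent
From now on $K$ is an infinite field definable over $\emptyset$. We write $K_M$
for $K\cap M$, and $K^0_M$ for the connected component of the additive group.
Genericity in $K^n$, or in a finite-dimensional $K$-algebra, refers to the
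additive group. The coordinates of a tuple generic over $M$ are algebraically
independent over $K_M$. Comparing $SU$-ranks gives the following, which will be
used throughout:

\vspace{2mm}
\noindent
$(*)$ If $a,b\in K^n$, $a$ is generic over $B$ and $a\in\acl(Bb)$, then $b$ is
generic over $B$.

\vspace{2mm}
\noindent
In particular the image of a nonzero additive polynomial has finite index in
$K$. We also need the following (\cite{PSW}, Fact 4.2, Theorem 4.6 and Remark
3.3).

\begin{Fact} (i) $K$ is perfect, its Brauer group is trivial, and $(K^*)^n$ has
finite index in $K^*$ for all $n\ge1$.

\noindent
(ii) If $T$ is an $M$-definable subgroup of $K^*$ of finite index, then the
intersection of any coset of $T$ with any coset of $K^0_M$ is generic.
\end{Fact}

By (i), every subgroup of $K^*$ of finite index is definable over any model,
together with all its cosets. The next lemma is a variant of Propositions 2.2
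and 3.4 of \cite{PSW}.

\begin{Lemma} Let $q,r\in S(M)$ be generic types of $K$, and let $S$ be a coset
of a subgroup of $K^*$ of finite index. Then there are $c\models q$ and
$s\models r$, independent over $M$, with $c+s\in S$.
\end{Lemma}
{\em Proof.} Take $c_0\models q$ and $s\models r$ independent over $M$. By Fact
2.3(ii) there is $h\in K^0_M$, generic over $Mc_0s$, with $c_0+s+h\in S$. Put
$s'=s+h$. Then $c_0,s',h$ are independent over $M$. Choose $c_1\models q$,
independent from $h$ over $M$, with $c_1+h\models q$. By the Independence
Theorem, some $c_2$ realizes $\tp(c_0/Ms')\cup\tp(c_1/Mh)$ and is independent
from $s'h$ over $M$. Now $c=c_2+h$ realizes $q$ and is generic over $Ms$, and
$c+s=c_2+s'\in S$. \hfill$\Box$

\section{Transfer along additive polynomials}
Assume from here on that $K$ has characteristic $p>0$. For a finite subgroup $V$
of $(K,+)$ put
\[ L_V(x)=\prod_{u\in V}(x+u). \]
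This is a monic additive polynomial with kernel $V$. If $U\le U'$, then
\begin{equation}\label{tower}
L_{U'}(x)=\prod_{z\in L_U(U')}\bigl(L_U(x)+z\bigr).
\end{equation}
In particular, if $U$ has index $p$ in $V$ and $w\in V\setminus U$, then
\begin{equation}\label{step}
L_V=L_U^{\,p}-b^{p-1}L_U,\qquad\mbox{where } b=L_U(w).
\end{equation}

We fix some notation for this section. Let $m\in K_M[x]$ be monic of degree
$d\ge1$, and suppose that its $d$ roots are {\em linearly independent over
$\Fp$}. Let $E=K[x]/(m)$ and let $\alpha\in E$ be the class of $x$. The algebra
$E$ is a product of finite extensions of $K$, and we identify it with $K^d$ by
the basis of powers of $\alpha$. Fix $j\ge0$ and put $n=d+j+1$. Let $v$ be
generic in $K^n$ over $M$, and let $V$ be the $\Fp$-span of its coordinates.
Write
\[ L_V(x)=x^{p^n}+\sum_{i<n}a_ix^{p^i},\qquad \beta=L_V(\alpha)\in E,\qquad
e=(\beta,a_0,\ldots,a_{j-1}). \]

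\begin{Lemma} Let $U$ have index $p$ in $V$, let $w\in V\setminus U$ and put
$b=L_U(w)$. Then $(e,b)$ is generic in $E\times K^{j+1}$ over $M$.
\end{Lemma}
{\em Proof.} The tuple $(e,b)$ has $n$ coordinates, so by $(*)$ it suffices to
show that $v\in\acl(Meb)$. Write
\[ L_U(x)=x^{p^{d+j}}+\sum_{i<d+j}c_ix^{p^i},\qquad \gamma=L_U(\alpha). \]
By (\ref{step}) we have $\beta=\gamma^p-b^{p-1}\gamma$, so $\gamma$ is algebraic
over $Meb$. Also $a_0=-b^{p-1}c_0$, and $a_i=c_{i-1}^p-b^{p-1}c_i$ for $0<i<j$.
As $b\ne0$, the coefficients $c_i$ with $i<j$ are definable over $eb$.

The $p^j$-th powers of the roots of $m$ are linearly independent over $\Fp$, so
their Moore determinant is nonzero. This means that
$\alpha^{p^j},\ldots,\alpha^{p^{j+d-1}}$ is a $K$-basis of $E$. Hence the
remaining $c_i$ are definable over $M$, $\gamma$ and $c_0,\ldots,c_{j-1}$. So
all coefficients of $L_U$ are algebraic over $Meb$, and by (\ref{step}) the same
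is true for $L_V$. The coordinates of $v$ are roots of $L_V$. \hfill$\Box$

\vspace{3mm}
\noindent
The subgroup $L_V(K)$ may be proper. But $V$ is not determined by $e$, and the
next lemma shows that it varies enough for Lemma 2.2 to apply.

\begin{Lemma} Let $N\supseteq Me$ be independent from $v$ over $Me$. Then
$L_V(K)+K^0_N=K$.
\end{Lemma}
{\em Proof.} Put $H=L_V(K)+K^0_N$. This subgroup is a union of cosets of
$K^0_N$, so it is invariant under automorphisms fixing $N$. Let $I$ be the set
of additive polynomials $P$ over $K$ with $P(K)\subseteq H$. Then $I$ contains
$L_V$, it is a group under addition, and $P\circ Q\in I$ whenever $P\in I$ and
$Q$ is additive.

Let $D$ be a nonzero element of $I$ of least degree. As $K$ is perfect, we can
make $D$ monic by composing on the right with a scalar. Then $D$ is unique,
since the difference of two candidates would have smaller degree. So $D$ is
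invariant under automorphisms fixing $N$, and its coefficients lie in $N$.

Using perfection again, we can write $L_V=D\circ Q+R$ with $Q,R$ additive and
$\deg R<\deg D$. Then $R\in I$, so $R=0$. The polynomial $Q$ is monic and
divides $L_V$, so $Q=L_U$ for some subgroup $U$ of $V$. If $U=V$, then $D=x$ and
$H=K$, as required.

Otherwise choose $U'\supseteq U$ of index $p$ in $V$, and $w\in V\setminus U'$.
The elements of $L_U(V)$ are roots of $D$, so they lie in $N$. By (\ref{tower}),
$b=L_{U'}(w)$ lies in $N$ too. But $b\in\dcl(v)$, and $v$ is independent from
$N$ over $Me$. So $b\in\acl(Me)$, which contradicts Lemma 3.1. \hfill$\Box$

\begin{Proposition} Let $X\subseteq K$ be definable over $Me$. Suppose that
$L_V(x)\in X$ for every $x$ generic over $Mv$. Then $X$ contains every element
of $K$ which is generic over $Me$.
\end{Proposition}
{\em Proof.} Suppose not, and choose $N$ as in Lemma 3.2. Some generic type
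$q\in S(N)$ concentrates on $K\setminus X$. The subgroup $L_V(K)$ has finite
index, so by Lemmas 3.2 and 2.2 it contains a realization $t$ of $q$ which is
generic over $Nv$. Write $t=L_V(x)$. By $(*)$, $x$ is generic over $Nv$. Hence
$t\in X$, a contradiction. \hfill$\Box$

\vspace{3mm}
\noindent
Linear independence of the roots can always be arranged by a change of
coordinate on the projective line.

\begin{Lemma} Let $\rho_1,\ldots,\rho_l$ be distinct and algebraic over $K_M$,
and let $(a,b)$ be generic in $K^2$ over $M$. Then the elements
\[ b,\quad b+\frac1{\rho_1-a},\quad\ldots,\quad b+\frac1{\rho_l-a} \]
are linearly independent over $\Fp$.
\end{Lemma}
{\em Proof.} Consider a linear relation with coefficients $n_0,\ldots,n_l$. The
elements $a,b$ are algebraically independent over $K_M(\rho_1,\ldots,\rho_l)$.
So $\sum_{i\ge0}n_i=0$ and $\sum_{i\ge1}n_i/(\rho_i-a)=0$. By uniqueness of
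partial fractions in $a$, we get $n_i=0$ for $i\ge1$, and then $n_0=0$.
\hfill$\Box$

\section{Characters of rational functions}
We begin with multiplicative characters.

\begin{Theorem} Let $m_1,\ldots,m_r\in K_M[x]$ be distinct monic irreducible
polynomials. Let $\psi_1,\ldots,\psi_r:K^*\to\mathbb C^*$ be homomorphisms with
finite image, not all trivial. Then
\[ \Psi(x)=\prod_{i=1}^r\psi_i(m_i(x)) \]
takes at least two values on the elements of $K$ which are generic over $M$.
\end{Theorem}
{\em Proof.} Suppose that $\Psi$ is constant on these elements. This remains
true if $M$ is enlarged.

We first normalize the roots. Take $(a,b)$ generic over $M$ and substitute
$x=a+1/(x'-b)$. For a root $\rho$ of some $m_i$ we have
\[ x-\rho=\frac{a-\rho}{x'-b}\Bigl(x'-b-\frac1{\rho-a}\Bigr). \]
So $m_i(x)=m_i(a)(x'-b)^{-\deg m_i}m_i'(x')$, where $m_i'$ is monic irreducible
with roots $b+1/(\rho-a)$. Up to a constant factor, $\Psi$ thus becomes a
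function of $x'$ of the same shape, built from $m_1',\ldots,m_r'$ and $x'-b$.
Moreover $x$ is generic over a model containing $Mab$ exactly when $x'$ is. By
Lemma 3.4 we may therefore assume that the roots of $m=\prod m_i$ are linearly
independent over $\Fp$. Let $\zeta$ be the constant value of $\Psi$.

We use the notation of section 3 with $j=0$, so that $e=\beta$. Write
$E=\prod E_i$ with $E_i=K[x]/(m_i)$, and let $\alpha_i,\beta_i$ be the
components of $\alpha,\beta$. Put
\[ \mu_i(t)=N_{E_i/K}(t-\beta_i). \]
This is a monic polynomial of degree $\deg m_i$, with coefficients in
$\dcl(M\beta)$.

\vspace{2mm}
\noindent
{\em Claim.} $\prod_i\psi_i(\mu_i(t))=\zeta^{p^n}$ for every $t$ generic over
$M\beta$.

\noindent
{\em Proof of Claim.} Let $x$ be generic over $Mv$. Since $L_V$ is additive,
\[ \prod_{u\in V}m_i(x+u)=N_{E_i/K}\bigl(L_V(x-\alpha_i)\bigr)
=\mu_i(L_V(x)). \]
Each $x+u$ is generic over $M$, so $\Psi(x+u)=\zeta$. Hence the equation in the
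Claim holds for $t=L_V(x)$. It defines a set over $M\beta$, so Proposition 3.3
applies.

\vspace{2mm}
\noindent
By Lemma 3.1, $\beta$ is generic in $E$ over $M$. As $\beta_i$ is a root of
$\mu_i$, the element $\beta$ is algebraic over $M$ and the $d$ non-leading
coefficients of $\mu_1,\ldots,\mu_r$. By $(*)$, these coefficients form a
generic tuple over $M$.

Say $\psi_1$ is nontrivial, and write $\mu_1=\nu+c$ with $c=\mu_1(0)$. Choose a
model $N$ which contains $M$ and all the coefficients other than $c$, and over
which $c$ is generic. Let $t_0$ be generic over $N$. Then $s_0=\nu(t_0)$ is
generic over $N$ by $(*)$. Put $\xi=\prod_{i>1}\psi_i(\mu_i(t_0))$, and choose a
coset $S$ of $\ker\psi_1$ such that $\psi_1(S)\,\xi\ne\zeta^{p^n}$.

By Lemma 2.4, and after applying an automorphism over $N$, there is $s$
realizing $\tp(s_0/N)$, generic over $Nc$, with $c+s\in S$. Choose $t$ with
$\tp(t,s/N)=\tp(t_0,s_0/N)$. Then $s=\nu(t)$, so $t$ is generic over $Nc$. As
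$\beta\in\acl(Nc)$, it is generic over $M\beta$. But
$\prod_i\psi_i(\mu_i(t))=\psi_1(S)\,\xi$, and this contradicts the Claim.
\hfill$\Box$

\begin{Corollary} Let $f=c\prod m_i^{e_i}\in K_M(x)^*$, where the $m_i$ are
distinct monic irreducibles, and let $k\ge1$ satisfy
$\gcd(k,e_1,\ldots,e_r)=1$. Then the classes of the values $f(x)$, for $x$
generic over $M$, lie in no coset of a proper subgroup of $K^*/(K^*)^k$.
\end{Corollary}
{\em Proof.} If $\psi$ is a nontrivial character of $K^*/(K^*)^k$, then some
$\psi^{e_i}$ is nontrivial. Apply Theorem 4.1 with $\psi_i=\psi^{e_i}$.
\hfill$\Box$

\vspace{3mm}
\noindent
We turn to the Artin--Schreier case. Write $\wp(y)=y^p-y$. The subgroup $\wp(K)$
has finite index, so any homomorphism $K\to\Fp$ which vanishes on it is
definable over every model.

\begin{Theorem} Let $\chi:K\to\Fp$ be a nonzero additive homomorphism which
vanishes on $\wp(K)$. Let $f\in K_M(x)$, and suppose that $f$ is not of the form
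$\wp(g)+c$ with $g\in K(x)$ and $c\in K$. Then $\chi(f(x))$ takes at least two
values on the elements of $K$ which are generic over $M$.
\end{Theorem}
{\em Proof.} Suppose that it is constant on these elements. Substitute
$x=a+1/(x'-b)$ and enlarge $M$, as in the proof of Theorem 4.1. By Lemma 3.4 we
may then assume that $f$ has no pole at infinity, and that its poles are among
the roots of a polynomial $m$ as in section 3. Let $\Tr$ be the trace from $E$
to $K$. Discarding an additive constant and expanding in partial fractions, we
have
\[ f(x)=\Tr\sum_{i=1}^k\lambda_i(x-\alpha)^{-i}, \]
where the $\lambda_i\in E$ are defined over $M$. Every element of $E$ is a
$p$-th power and $\Tr(z^p)=\Tr(z)^p$. So, modulo $\wp(K(x))$, a term
$\lambda^p(x-\alpha)^{-pi}$ may be replaced by $\lambda(x-\alpha)^{-i}$. We may
therefore assume that $\lambda_i=0$ whenever $p$ divides $i$. By the hypothesis
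on $f$ some term survives, so we may also assume that $\lambda_k\ne0$. Let $J$
be the set of $i\le k$ which are prime to $p$.

We use the notation of section 3 with $j=k$. For $t$ with $t-\beta$ invertible,
and for $\lambda,z\in E^J$, put
\[ \phi(t)=\bigl((t-\beta)^{-i}\bigr)_{i\in J}\in E^J,\qquad
\langle\lambda,z\rangle=\Tr\sum_{i\in J}\lambda_iz_i. \]

\vspace{2mm}
\noindent
{\em Claim 1.} There is $\lambda'\in E^J$, definable over $Me$ and with
$\lambda'_k=a_0^k\lambda_k$, such that $\chi\langle\lambda',\phi(t)\rangle=0$
for every $t$ generic over $Me$.

\noindent
{\em Proof of Claim 1.} The derivative of $L_V$ is $a_0$, so
\[ \sum_{u\in V}\frac1{z+u-y}=\frac{a_0}{L_V(z)-L_V(y)}. \]
Comparing coefficients of $y^{i-1}$ gives
\[ \sum_{u\in V}(z+u)^{-i}=\sum_{l=0}^{i-1}g_{i,l}\,L_V(z)^{-l-1}, \]
where $g_{i,l}$ is the coefficient of $y^{i-1}$ in $a_0L_V(y)^l$. (This is the
usual computation of the Goss polynomials.) For $i\le k$ the $g_{i,l}$ are
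polynomials in $a_0,\ldots,a_{k-1}$, and $g_{k,k-1}=a_0^k$.

Let $x$ be generic over $Mv$ and put $t=L_V(x)$. Taking $z=x-\alpha$, we get
\[ \sum_{u\in V}f(x+u)=\Tr\sum_{i=1}^k\lambda''_i(t-\beta)^{-i}, \]
where the $\lambda_i''$ are definable over $Me$ and
$\lambda''_k=a_0^k\lambda_k$. Remove the terms with $p\mid i$ as before. This
gives $\lambda'\in E^J$, and it changes neither the value of $\chi$ nor the
coefficient of index $k$. Each $x+u$ is generic over $M$, so $\chi$ takes the
same value at all $p^n$ terms on the left. Hence
$\chi\langle\lambda',\phi(t)\rangle=0$. Now apply Proposition 3.3.

\vspace{2mm}
\noindent
Choose a model $N\supseteq M\beta$ which is independent from $e$ over $M\beta$.
Let $H$ be the kernel of $z\mapsto\chi\langle\lambda',z\rangle$ on $E^J$.

\vspace{2mm}
\noindent
{\em Claim 2.} $H$ has index $p$, and $H+(E^J)^0_N=E^J$.

\noindent
{\em Proof of Claim 2.} The trace form is nondegenerate and $\chi\ne0$. So
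distinct elements $\lambda$ of $E^J$ give distinct homomorphisms
$\chi\langle\lambda,\cdot\rangle$. Thus $H$ has index $p$, and it determines
$\lambda'$ up to a factor in $\Fp^*$. If $H$ contained $(E^J)^0_N$, it would be
invariant over $N$ by Fact 2.1(iv). Then $\lambda'$ would be algebraic over $N$,
and so would $a_0$. But $a_0$ is generic over $M\beta$ by Lemma 3.1, and hence
over $N$.

\vspace{2mm}
\noindent
Let $R=d|J|$, let $\bar t=(t_1,\ldots,t_R)$ be generic over $N$, and put
$z=\sum_s\phi(t_s)$.

\vspace{2mm}
\noindent
{\em Claim 3.} $z$ is generic in $E^J$ over $N$.

\noindent
{\em Proof of Claim 3.} Over the algebraic closure of $K$, the coordinates of
$\phi(t)$ are $(t-L_V(\rho))^{-i}$, where $i\in J$ and $\rho$ is a root of $m$.
The $L_V(\rho)$ are distinct, because the nonzero elements of $V$ are
transcendental over $K_M$. As each $i\in J$ is prime to $p$, the derivatives of
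these $R$ functions are linearly independent. So the Jacobian determinant of the
map $\bar t\mapsto z$ is not identically zero. Hence $\bar t$ is algebraic over
$K_N(z)$, and $(*)$ applies.

\vspace{2mm}
\noindent
By Claims 2 and 3 and Lemma 2.2, some realization $z'$ of $\tp(z/N)$ is generic
over $Ne$ and lies outside $H$. Choose $\bar t'$ with
$\tp(\bar t',z'/N)=\tp(\bar t,z/N)$. By $(*)$, $\bar t'$ is generic over $Ne$.
By Claim 1, each $\phi(t'_s)$ lies in $H$. So their sum $z'$ lies in $H$, a
contradiction. \hfill$\Box$

\section{Rational points}
In this section $K$ is any infinite field of characteristic $p>0$ which is
definable in a model of a supersimple theory. Curves are smooth, projective and
geometrically irreducible. The hypotheses and conclusions of the first two
theorems are unaffected by elementary extension, so in their proofs we may work
in $\bar M$, over a model $M$ containing all parameters.

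A separable double cover of $\mathbb P^1$ by a curve has an equation $y^2=f(x)$
if $p$ is odd, where $f$ is a nonconstant squarefree polynomial. If $p=2$ it has
an equation $\wp(y)=f(x)$, where $f$ is not of the form $\wp(g)+c$. So Corollary
4.2 or Theorem 4.3 applies to $f$.

\begin{Theorem} Suppose that $K$ has at most one quadratic extension. Then every
curve over $K$ which is a separable double cover of a curve of genus $0$ has
infinitely many $K$-points. In particular this holds for all hyperelliptic
curves, and so for all curves of genus $2$.
\end{Theorem}
{\em Proof.} As the Brauer group is trivial, the curve of genus $0$ is
$\mathbb P^1$. Let $f$ be as above, and let $A$ be $K^*/(K^*)^2$ if $p$ is odd
and $K/\wp(K)$ if $p=2$. By hypothesis $A$ has order at most $2$. If it has
order $2$, then by section 4 the class of $f(x)$ takes both values on generic
elements $x$. So in either case this class is trivial for some generic $x$, and
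that $x$ lifts to a $K$-point. As $x\notin M$, there are infinitely many
$K$-points. \hfill$\Box$

\begin{Theorem} Suppose that $K$ has a quadratic extension, and that all its
cubic extensions are normal. Let $\pi:C\to\mathbb P^1$ be a separable map of
degree $3$ over $K$ which is not Galois over the algebraic closure of $K$. Then
$C(K)$ is infinite.
\end{Theorem}
{\em Proof.} The geometric monodromy group of $\pi$ is $S_3$. So the quotient of
the Galois closure by $A_3$ is a geometrically irreducible double cover $D$ of
$\mathbb P^1$. The group $A$ of the previous proof is now nontrivial. By section
4 there is a generic $x\in K$ such that the fibre of $D$ over $x$ has no
$K$-point.

The absolute Galois group of $K$ then acts on the three points of $\pi^{-1}(x)$
through a subgroup of $S_3$ which contains an odd permutation. This subgroup is
not $S_3$, since otherwise $K$ would have a non-normal cubic extension. So it is
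generated by a transposition, and one of the three points is rational. Again
$x\notin M$, so $C(K)$ is infinite. \hfill$\Box$

\vspace{3mm}
\noindent
A quasi-finite field satisfies the hypotheses of both theorems.

\begin{Corollary} Suppose that $K$ is quasi-finite. Then for every elliptic
curve $\mathcal E$ over $K$, the group $H^1(K,\mathcal E)$ has no element of
order $2$ or $3$. Thus every curve of genus one with a divisor of degree
$2^a3^b$ has a $K$-point.
\end{Corollary}
{\em Proof.} Let $C$ be a torsor of $\mathcal E$ whose class is killed by
$\ell\in\{2,3\}$. Then $C$ has a Galois-invariant divisor class of degree
$\ell$. As the Brauer group is trivial, this class contains a $K$-rational
divisor $\Delta$. If $\ell=2$, then $|\Delta|$ gives a double cover
$C\to\mathbb P^1$. It is separable since $C$ has genus one, so Theorem 5.1
applies.

If $\ell=3$, then $|\Delta|$ is a projective plane. The divisors in it of the
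form $2P+Q$ make up a closed curve, and only finitely many of them have $P=Q$.
As $K$ is infinite, some $K$-rational pencil in $|\Delta|$ has no base point and
contains no divisor $3P$. This pencil is a line, so it meets the curve just
described. The corresponding map of degree $3$ therefore has a geometric fibre
$2P+Q$ with $P\ne Q$. Hence it is separable and not geometrically Galois, and
Theorem 5.2 applies.

For the last assertion, recall that the order of a torsor divides the degree of
any rational divisor on it. \hfill$\Box$

\begin{Corollary} Suppose that $K$ is quasi-finite. Then every smooth projective
geometrically rational surface over $K$ has a $K$-point.
\end{Corollary}
{\em Proof.} We use the following standard facts (\cite{Poonen}, sections 3.6
and 9.4, and \cite{Kollar}, III.3). Having a $K$-point is a birational invariant
of smooth projective varieties. Any such surface is $K$-birational to a conic
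bundle over a conic, or to a del Pezzo surface, whose degree $\delta$ satisfies
$1\le\delta\le9$. Del Pezzo surfaces of degree $5$ or $7$ have points over any
field. On any del Pezzo surface, a general anticanonical divisor is
geometrically integral of arithmetic genus one.

A conic bundle over a conic has a $K$-point because all conics over $K$ do. On a
del Pezzo surface of degree $\delta\ne5,7$, choose a general anticanonical
divisor $C$ defined over $K$. If $C$ is singular, it has a unique singular
point, which is rational since $K$ is perfect. If $C$ is smooth, it carries a
divisor of degree $\delta$. Since $\delta$ has the form $2^a3^b$, Corollary 5.3
gives a $K$-point. \hfill$\Box$

\end{document}
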